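\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\za}{\zeta_{\mathcal A}}
\newcommand{\fh}{\mathfrak H}
\newcommand{\fw}{\mathfrak W}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\be}{\mathbf e}
\newcommand{\bh}{\mathbf h}
\newcommand{\bk}{\mathbf k}
\newcommand{\bl}{\mathbf l}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\dep}{dep}

\title{A classification of Ohno-type relations\\ for finite multiple zeta values}
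\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Oyama's Ohno-type relation equates two sums of finite multiple zeta values whose lengths grow with a parameter $n$.
We evaluate both sums, for every index and with arbitrary polynomial coefficients, by a formula whose length does not depend on $n$.
We prove that this formula is unique modulo every large prime $p$, already in the range $n=O(\sqrt p)$.
Consequently, an Ohno-type relation holds in this range if and only if finitely many explicit relations of bounded weight hold.
As corollaries, we obtain an Ohno-type relation for every choice of polynomial coefficients, and a sum formula.
\end{abstract}

\section{Introduction}
\subsection{Finite multiple zeta values}

An index is a possibly empty tuple $\bk=(k_1,\ldots,k_r)$ of positive integers. It has weight $\wt(\bk)=k_1+\cdots+k_r$ and depth $\dep(\bk)=r$.

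\begin{de}[\cite{KZ}]
For an index $\bk$, an integer $N\ge1$ and a prime $p$, put
\[
H_N(\bk):=\sum_{N>m_1>\cdots>m_r>0}\frac1{m_1^{k_1}\cdots m_r^{k_r}},\qquad
\zeta_p(\bk):=H_p(\bk)\bmod p\in\F_p,
\]
with $H_N(\varnothing)=1$. The finite multiple zeta value $\za(\bk)$ is the class of $(\zeta_p(\bk))_p$ in $\cA:=\prod_p\F_p\big/\bigoplus_p\F_p$.
\end{de}

Hoffman's dual $\bk^\vee$ of a non-empty index is obtained by writing each component as $1+\cdots+1$ and exchanging commas with plus signs. Thus $\dep(\bk)+\dep(\bk^\vee)=\wt(\bk)+1$.

\begin{de}
Let $\bk$ be a non-empty index, $r=\dep(\bk)$ and $s=\dep(\bk^\vee)$. For $P\in\Q[e_1,\ldots,e_r]$, $Q\in\Q[e_1,\ldots,e_s]$ and $w\ge1$, define formal linear combinations of indices of weight $w$ by
\begin{align*}
O_w(\bk;P)&:=\sum_{\substack{\be\in(\Z_{\ge0})^r\\ \wt(\be)=w-\wt(\bk)}}P(\be)\,[\bk+\be],\\
O^\vee_w(\bk;Q)&:=\sum_{\substack{\be\in(\Z_{\ge0})^s\\ \wt(\be)=w-\wt(\bk)}}Q(\be)\,[(\bk^\vee+\be)^\vee].
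\end{align*}
We omit the polynomial when it is $1$. An Ohno-type sum is a $\Q$-linear combination $\Omega=(\Omega_w)_{w\ge1}$ of finitely many sequences $O(\bk;P)$ and $O^\vee(\bk;Q)$, with arbitrary $\bk$, $P$ and $Q$.
\end{de}

We extend $\za$ and $\zeta_p$ linearly. Oyama \cite{Oyama} proved the following analogue of Ohno's relation \cite{Ohno}, which had been conjectured by Kaneko:
\begin{equation}\label{oyama}
\za(O_w(\bk))=\za(O_w^\vee(\bk)).
\end{equation}

Further relations of the form $\za(\Omega_w)=0$ have been found since. One is the relation for star values of Hirose, Imatomi, Murahara and Saito \cite{HIMS}, in which binomial coefficients occur. Another is the double Ohno relation of Hirose, Murahara, Onozuka and Sato \cite{HMOS}, with one of its two parameters fixed. The paper \cite{HMOS} also raises, for classical multiple zeta values, the problem of finding all relations among Ohno sums. The sums themselves have been evaluated for special indices, in the sum formulas \cite{SW,MS} and in depth three \cite{HMS1}. In other directions there are analogues of \eqref{oyama} at roots of unity \cite{Takeyama}, for refined symmetric values \cite{HMS2}, and modulo powers of $p$ \cite{MO,SY}.

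Our main theorem evaluates every Ohno-type sum and gives a criterion for it to vanish.

\begin{thm}[Main Theorem]\label{main}
Let $\Omega$ be an Ohno-type sum.
\begin{enumerate}
\item[(1)] One can compute an integer $d\ge1$ and rational numbers $c(\bh,\bl)$, independent of $w$ and $p$, such that
\begin{equation}\label{nf}
\zeta_p(\Omega_w)=\sum_{\substack{\bh,\ \bl\ne\varnothing\\ \wt(\bh)+\wt(\bl)<d}}
c(\bh,\bl)\,\zeta_p(\bh)\,\zeta_p\bigl(w-\wt(\bh)-\wt(\bl),\,\bl\bigr)
\end{equation}
for every sufficiently large prime $p$ and all $w$ with $d\le w\le p-2$. In particular, \eqref{nf} holds in $\cA$ for all $w\ge d$.

\item[(2)] For $\Omega=O(\bk)$ and $\Omega=O^\vee(\bk)$ one can take $d=\wt(\bk)$ and the same numbers $c(\bh,\bl)$. They are integers, they vanish unless $\dep(\bh)+\dep(\bl)<\dep(\bk)$, and \eqref{nf} holds for all $w\ge d$ and all primes $p\ge w+2$.

\item[(3)] Let $d$ and $c(\bh,\bl)$ be as in {\rm(1)}, and put $\xi_{i,\bl}:=\sum_{\wt(\bh)=i}c(\bh,\bl)[\bh]$ and $C:=2^{d+2}(3d+6)$. For every sufficiently large prime $p$, the following are equivalent:
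\begin{enumerate}
\item[(a)] $\zeta_p(\Omega_w)=0$ for $d\le w\le p-2$;
\item[(b)] $\zeta_p(\Omega_w)=0$ for $d\le w\le C\sqrt p$;
\item[(c)] $\zeta_p(\xi_{i,\bl})=0$ for all $i\ge0$ and $\bl\ne\varnothing$ with $i+\wt(\bl)<d$.
\end{enumerate}
\end{enumerate}
\end{thm}

Part (2) contains \eqref{oyama} and also gives the common value of its two sides, so it is a sum formula for an arbitrary index. Part (1) implies that any polynomial may be inserted on either side of \eqref{oyama}, if the other side is replaced by a suitable linear combination.

\begin{cor}\label{weighted}
For every Ohno-type sum $\Omega$ one can compute non-empty indices $\bk_1,\ldots,\bk_q$ and $\lambda_1,\ldots,\lambda_q\in\Q$ such that, for all $w\ge d$,
\[
\za(\Omega_w)=\sum_{i=1}^q\lambda_i\,\za(O_w(\bk_i))=\sum_{i=1}^q\lambda_i\,\za(O^\vee_w(\bk_i)).
\]
\end{cor}

\begin{ex}
For $w\ge5$, the construction in \S2 gives
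\begin{align*}
\za(O_w(1,3,1))&=-2\za(w-3,2,1)-\za(w-3,3)-\za(w-1,1),\\
\za(O_w(2,2,1))&=\za(w-2,1,1)+2\za(w-2,2)+2\za(w-1,1).
\end{align*}
An example of arbitrary depth is worked out in \S3.
\end{ex}

\begin{rem}\label{scope}
\normalfont
Call $\Omega$ a \emph{uniform relation} if there is a function $p_0(w)=o(w^2)$ such that $\zeta_p(\Omega_w)=0$ for all large $w$ and all primes $p\ge p_0(w)$. For instance, \eqref{oyama} is uniform with $p_0(w)=w+2$. Since $d$ may be enlarged freely, part (3) shows that
\[
\Omega\text{ is a uniform relation}\iff \za(\xi_{i,\bl})=0\text{ for all }i,\bl.
\]
Hence every uniform relation follows from \eqref{nf} and finitely many relations of weight less than $d$. The latter cannot be avoided: any relation of weight $i$, multiplied by $\za(w-i-1,1)$, expands into a relation of Ohno type, as the proof of Corollary \ref{weighted} shows.

We do not prove that $\za(\Omega_w)=0$ for all $w$ implies $\za(\xi_{i,\bl})=0$ when nothing is assumed about the exceptional primes. That would be a linear independence statement in $\cA$, where even the existence of a non-zero value of positive weight was established only recently \cite{Matsusaka}. We also do not treat symmetric multiple zeta values.
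\end{rem}

\subsection{Algebraic setup and Notation}

Let $\fh:=\Z\langle x,y\rangle$ and $\fh^1:=\Z+\fh y$. Let $Z_p:\fh^1\to\F_p$ be the linear map sending $x^{k_1-1}y\cdots x^{k_r-1}y$ to $\zeta_p(k_1,\ldots,k_r)$, and let $\phi$ be the automorphism of $\fh$ with $\phi(x)=x+y$ and $\phi(y)=-y$. We write $\zeta_p^\star(\bk)$ for the variant of $\zeta_p(\bk)$ summed over $p>m_1\ge\cdots\ge m_r>0$. We use the following known congruences.

\begin{prp}[{\cite[\S4]{Hoffman}}]\label{known}
For every prime $p$ and every non-empty index $\bk=(k_1,\ldots,k_r)$, we have
\begin{enumerate}
\item[(1)] $\zeta_p(a)=0$ for $1\le a\le p-2$,
\item[(2)] $\zeta_p^\star(k_r,\ldots,k_1)=(-1)^{\wt(\bk)}\zeta_p^\star(\bk)$ and $\zeta_p^\star(\bk^\vee)=-\zeta_p^\star(\bk)$,
\item[(3)] $Z_p\circ\phi=Z_p$ on $\fh^1$.
\end{enumerate}
\end{prp}

By the harmonic product we mean the expansion of a product of two nested sums according to the relative order of the summation variables.

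Let $\cH_{d,r}$ be the group of $\Z$-linear combinations, with coefficients independent of $p$, of the functions
\[
\{1,\ldots,p-1\}\to\F_p,\qquad N\mapsto\zeta_p(\bh)N^{-j}H_N(\bl),
\]
where $j\ge0$, $\wt(\bh)+j+\wt(\bl)=d$ and $\dep(\bh)+\dep(\bl)\le r$. Put $\cH_d:=\bigcup_r\cH_{d,r}$. The harmonic product gives $\cH_{d,r}\cH_{d',r'}\subset\cH_{d+d',r+r'}$. For $R\in\cH_d$ and $n\ge1$, put
\[
\langle R\rangle_n:=\sum_{N=1}^{p-1}R(N)N^{-n}.
\]
Then
\begin{equation}\label{moment}
\bigl\langle\zeta_p(\bh)N^{-j}H_N(\bl)\bigr\rangle_n=\zeta_p(\bh)\,\zeta_p(n+j,\bl).
\end{equation}

\section{Proof of the main theorem}
\subsection{Preliminaries}

We first express nested sums with factors $m^{-a}$ and $(N-m)^{-b}$ through the $H_N(\bl)$. The idea of taking a difference in $N$ comes from Maesaka, Seki and Watanabe \cite{MSW} and from their work with Hirose \cite{HMSW}, where $N-m$ occurs to the first power. Difference equations for classical Ohno sums go back to Okuda and Ueno \cite{OU}.

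Let $\fw$ be the free ring on letters $X_a,Y_a$ $(a\ge1)$, both of weight $a$, and let $T$ be a central variable of weight $1$. For a word $v=v_1\cdots v_r$ and $N\ge1$, put
\[
S_N(v):=\sum_{N>m_1>\cdots>m_r>0}v_1(m_1)\cdots v_r(m_r),
\]
where $X_a(m)=m^{-a}$ and $Y_a(m)=(N-m)^{-a}$. Extend $S_N$ linearly to $\fw[T]$ by $T\mapsto1/N$. The partial fraction expansion of $m^{-a}(N-m)^{-b}$ is represented by
\[
[a,b]:=\sum_{i=1}^a\binom{a+b-i-1}{b-1}T^{a+b-i}X_i+\sum_{i=1}^b\binom{a+b-i-1}{a-1}T^{a+b-i}Y_i .
\]

\begin{de}
We define $\Z[T]$-linear maps $\alpha,\beta$ on $\fw[T]$. For a word $v$, each of $\alpha(v)$ and $\beta(v)$ is the sum, over all subsets of the replacements listed below that are available in $v$, of the result of making these replacements simultaneously.
\begin{itemize}
\item For $\alpha$: two adjacent letters $Y_bX_a$ become $[a,b]$; an initial letter $X_a$ becomes $T^a$; a final letter $Y_b$ becomes $T^b$.
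\item For $\beta$: two adjacent letters $X_aY_b$ become $[a,b]$.
\end{itemize}
\end{de}

In each case the available replacements involve disjoint letters. Every replacement preserves the weight, shortens the word and introduces a factor $T$. Hence $\beta$ is invertible, and for $v\in\fw$ we can write
\[
\beta^{-1}(v)=\sum_{j\ge0}T^j\gamma_j(v),\qquad \beta^{-1}\alpha(v)=\sum_{j\ge0}T^j\delta_j(v)
\]
with linear maps $\gamma_j,\delta_j$ on $\fw$. Here $\gamma_0=\delta_0=\mathrm{id}$. For $j\ge1$, both $\gamma_j$ and $\delta_j$ lower the weight by $j$ and the length by at least $1$.

\begin{lem}\label{twopole}
For a word $v$ of weight $d$ and length $r$, and for $N\ge1$, we have
\[
S_N(v)=\sum_{\substack{j\ge0,\ \bl=(l_1,\ldots,l_s)\\ j+\wt(\bl)=d,\ s\le r}}
(\delta_{l_s}\cdots\delta_{l_1}\gamma_jv)\,N^{-j}H_N(\bl).
\]
The coefficients have weight $0$, so they are integers.
\end{lem}

\begin{proof}
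For $N\ge0$ we define an intermediate sum $\widetilde S_N(v)$ over $N+\frac12>\mu_1>\cdots>\mu_r>0$. If $v_i=X_a$, then $\mu_i\in\Z$ and the $i$-th factor is $\mu_i^{-a}$. If $v_i=Y_a$, then $\mu_i\in\frac12+\Z$ and the $i$-th factor is $(N+\frac12-\mu_i)^{-a}$.

First round the half-integers up. All variables then lie in $\{1,\ldots,N\}$, and $Y_a$ contributes $(N+1-m)^{-a}$. The inequality between neighbours is weak at a pair $X_aY_b$ and strict elsewhere. Separating the cases of equality gives
\[
\widetilde S_N(v)=S_{N+1}(\beta v)\qquad(N\ge0).
\]
Next round the half-integers down. Now $Y_a$ contributes $(N-m)^{-a}$, and the inequality is weak exactly at the pairs $Y_bX_a$. The value $N$ can be taken only at an initial $X_a$, and the value $0$ only at a final $Y_b$. This gives
\[
\widetilde S_N(v)=S_N(\alpha v)\qquad(N\ge1).
\]
From these two identities we obtain, for $N\ge1$,
\[
S_N(v)=\sum_{j\ge0}N^{-j}\widetilde S_{N-1}(\gamma_jv),\qquad
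\widetilde S_N(v)-\widetilde S_{N-1}(v)=\sum_{j\ge1}N^{-j}\widetilde S_{N-1}(\delta_jv).
\]
The map $\widetilde S_0$ vanishes in positive weight. Induction on the weight in the second formula therefore yields
\[
\widetilde S_{N-1}(v)=\sum_{\wt(\bl)=d}(\delta_{l_s}\cdots\delta_{l_1}v)H_N(\bl).
\]
Substituting this into the first formula proves the lemma, because the terms with $s>r$ vanish.
\end{proof}

\begin{lem}\label{LU}
Let $a_i,b_i\ge0$ and $a_i+b_i\ge1$ for $1\le i\le r$, and put $d=\sum_i(a_i+b_i)$. Then the lower sum and the upper sum
\[
\sum_{N>m_1>\cdots>m_r>0}\ \prod_{i=1}^r\frac1{m_i^{a_i}(m_i-N)^{b_i}},\qquad
\sum_{p>m_1>\cdots>m_r>N}\ \prod_{i=1}^r\frac1{m_i^{a_i}(m_i-N)^{b_i}},
\]
taken modulo $p$, belong to $\cH_{d,r}$.
\end{lem}

\begin{proof}
By partial fractions and Lemma \ref{twopole}, the lower sum is a $\Z$-linear combination of terms $N^{-j}H_N(\bl)$ with $j+\wt(\bl)=d$ and $\dep(\bl)\le r$.

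The substitution $m_i\mapsto p-m_{r+1-i}$ turns the upper sum into $(-1)^d$ times a lower sum at $p-N$. It is therefore a combination of terms $N^{-j}H_{p-N}(\bl)$. The same substitution gives $H_{p-N}(l_s,\ldots,l_1)=(-1)^{\wt(\bl)}U(\bl)$ in $\F_p$, where
\[
U(\bl):=\sum_{p>m_1>\cdots>m_s>N}m_1^{-l_1}\cdots m_s^{-l_s}.
\]
Splitting $\zeta_p(\bl)$ according to the position of $N$, we find
\begin{align*}
\zeta_p(\bl)={}&\sum_{i=0}^sU(l_1,\ldots,l_i)H_N(l_{i+1},\ldots,l_s)\\
&+\sum_{i=1}^sU(l_1,\ldots,l_{i-1})N^{-l_i}H_N(l_{i+1},\ldots,l_s).
\end{align*}
Hence $U(\bl)\in\cH_{\wt(\bl),s}$ by induction on $s$.
\end{proof}

The next lemma absorbs polynomial factors in $n$.

\begin{lem}\label{der}
For $R\in\cH_d$, put
\[
(DR)(M):=\sum_{\substack{0<N<p\\ N\ne M}}R(N)\Bigl(\frac1N+\frac1{M-N}\Bigr).
\]
Then $DR\in\cH_{d+1}$, and $\langle DR\rangle_n=n\langle R\rangle_{n+1}$ for $1\le n\le p-2$.
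\end{lem}

\begin{proof}
For the first assertion we may assume that $R(N)=N^{-j}H_N(\bl)$. Then $(DR)(M)$ is a sum over $p>N>m_1>\cdots>m_s>0$ with $N\ne M$. Split it according to the position of $M$ among these variables, and treat $1/N$ and $1/(M-N)$ separately. Up to sign, each part is a product of an upper sum, a power of $1/M$ and a lower sum, of total weight $d+1$. So Lemma \ref{LU} applies.

For the second assertion, sum the identity
\[
\frac1{M^n(M-N)}=\frac1{N^n(M-N)}-\sum_{i=1}^n\frac1{N^{n+1-i}M^i}
\]
over $M\in\F_p\setminus\{0,N\}$. On this range, Proposition \ref{known} (1) gives $\sum(M-N)^{-1}=N^{-1}$ and $\sum M^{-i}=-N^{-i}$. Therefore
\[
\sum_{M\ne0,N}\frac1{M^n}\Bigl(\frac1N+\frac1{M-N}\Bigr)=\frac{-1+(n+1)}{N^{n+1}}=\frac n{N^{n+1}}.\qedhere
\]
\end{proof}

We turn to the dual side. For non-empty indices, put
\[
(a_1,\ldots,a_i)\uplus(b_1,\ldots,b_j):=(a_1,\ldots,a_{i-1},a_i+b_1,b_2,\ldots,b_j).
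\]

\begin{lem}\label{dual}
For a non-empty index $\ba$ with $\wt(\ba)\le p-2$, we have
\[
\zeta_p(\ba^\vee)=(-1)^{\dep(\ba)-1}\sum_{q\ge1}\ \sum_{\substack{\ba=\bb_1\uplus\cdots\uplus\bb_q\\ \dep(\bb_i)\ge2}}\zeta_p^\star(\bb_1)\cdots\zeta_p^\star(\bb_q).
\]
\end{lem}

\begin{proof}
In the sum defining $\zeta_p(\ba^\vee)$, write the indicator of $m_i>m_{i+1}$ as $1$ minus the indicator of $m_i\le m_{i+1}$, and expand. We get a sum over all decompositions $\ba^\vee=(\bc_1,\ldots,\bc_q)$ into non-empty blocks. A block $\bc$ contributes $(-1)^{\dep(\bc)-1}$ times the star value of its reverse. By Proposition \ref{known} (2), this contribution is $(-1)^{\dep(\bb)-1}\zeta_p^\star(\bb)$ with $\bb=\bc^\vee$.

Hoffman's dual turns concatenation into $\uplus$, and $\sum_i(\dep(\bb_i)-1)=\dep(\ba)-1$. Factors of depth $1$ vanish by Proposition \ref{known} (1).
\end{proof}

We also need \eqref{oyama} for a fixed prime. The following argument is essentially known (see \cite{IKZ,HMO,MO}). We include it to keep track of $p$.

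\begin{lem}\label{fixedp}
We have $\zeta_p(O_w(\bk))=\zeta_p(O^\vee_w(\bk))$ whenever $w-\wt(\bk)\le p-2$.
\end{lem}

\begin{proof}
Define continuous $\Z[[u]]$-algebra endomorphisms of $\fh[[u]]$ by
\begin{align*}
\sigma(x)&=x,&\sigma(y)&=(1-ux)^{-1}y,\\
\bar\sigma(x)&=x(1-uy)^{-1},&\bar\sigma(y)&=y,\\
\Psi(x)&=x,&\Psi(y)&=(1-ux)y(1+uy)^{-1}.
\end{align*}
Let $v$ be the word of $\bk$. The two sides of the lemma are the coefficients of $u^{w-\wt(\bk)}$ in $Z_p(\sigma v)$ and $Z_p((1-uy)^{-1}\bar\sigma v)$.

The harmonic product with $\prod_{m=1}^{p-1}(1-u/m)=1-u^{p-1}$ gives
\[
(1-u^{p-1})Z_p(v')=Z_p((1+uy)^{-1}\Psi v')\qquad(v'\in\fh^1[[u]]).
\]
Put $\Delta:=\phi\Psi\phi$. Applying Proposition \ref{known} (3) on both sides, we obtain
\[
(1-u^{p-1})Z_p(v')=Z_p((1-uy)^{-1}\Delta v').
\]
We have $\Delta(x)=x(1-uy)^{-1}$ and $\Delta(y)=(1-u\Delta(x))y$, so that $\Delta\sigma=\bar\sigma$. It remains to take $v'=\sigma v$.
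\end{proof}

\subsection{Linear independence modulo $p$}

Fix $d\ge1$. There are $2^d$ indices of weight at most $d$, counting $\varnothing$. The aim of this subsection is the following result.

\begin{prp}\label{indep}
Let $p$ be a prime that is sufficiently large in terms of $d$, and put $K:=\lfloor2^{d+2}(3d+5)\sqrt p\rfloor$. Then the vectors
\[
\bigl(\zeta_p(n+j,\bl)\bigr)_{1\le n\le K}\qquad(0\le j\le d,\ \ 1\le\wt(\bl)\le d)
\]
are linearly independent over $\F_p$.
\end{prp}

A linear relation produces a rational function with a zero of high order at $0$. A difference equation carries this zero to about $\sqrt p$ other points, and a Wronskian shows that there are then too many zeros. The Wronskian is used as in Steinmetz's treatment of moving targets \cite{Steinmetz}. A related application of Stepanov's method to the truncated logarithm is in \cite{HB}.

\begin{lem}\label{poly}
Let $E\ge0$ and $p>2^{2^d}(E+d)+2^d$. Suppose that polynomials $P_\bl\in\F_p[t]$ $(0\le\wt(\bl)\le d)$ of degree at most $E$ satisfy
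\[
\sum_\bl P_\bl(N)H_N(\bl)=0\quad\text{in }\F_p\qquad(1\le N\le p-1).
\]
Then all $P_\bl$ are zero.
\end{lem}

\begin{proof}
Order the indices totally so that those of smaller depth come first. Consider a non-zero family $(P_\bl)$ of degree at most $E'<p$ for which the relation holds for $1\le N\le M$, where $M\le p-1$. Let $\bl_0$ be the last index with $P_{\bl_0}\ne0$, and assume that $\bl_0=(a_0,\bl')$ is non-empty. Put
\begin{align*}
P_\bl^+(t)&:=P_\bl(t+1)+\sum_{a\ge1}t^{-a}P_{(a,\bl)}(t+1),\\
Q_\bl(t)&:=t^d\bigl(P_{\bl_0}(t)P^+_\bl(t)-P_{\bl_0}(t+1)P_\bl(t)\bigr),
\end{align*}
where $P_\bl=0$ if $\wt(\bl)>d$. Since $H_{N+1}(a,\bl)=H_N(a,\bl)+N^{-a}H_N(\bl)$, the family $(Q_\bl)$ satisfies the relation for $1\le N\le M-1$. It consists of polynomials of degree at most $2E'+d$, and $Q_\bl=0$ for $\bl\ge\bl_0$.

We claim that $(Q_\bl)\ne0$. Otherwise the functions $\rho_\bl:=P_\bl/P_{\bl_0}$ satisfy
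\[
\rho_\bl(t)=\rho_\bl(t+1)+\sum_{a\ge1}t^{-a}\rho_{(a,\bl)}(t+1).
\]
If $\dep(\bl)=\dep(\bl_0)$, then $\rho_\bl$ is invariant under $t\mapsto t+1$ and has degree less than $p$, so it is constant. Hence $\rho_{\bl'}(t)-\rho_{\bl'}(t+1)=\sum_ac_at^{-a}$ with $c_a\in\F_p$ and $c_{a_0}=1$. Summing over all translates by $\F_p$ gives $\sum_{i\in\F_p}\sum_ac_a(t+i)^{-a}=0$. This is impossible, since the left-hand side has a pole at $0$.

If the given family is non-zero, we can thus repeat this step until only the coefficient of $\varnothing$ remains. Fewer than $2^d$ steps are needed, and each doubles the bound $E'+d$, so all degrees stay below $p$. We end with a non-zero polynomial of degree at most $2^{2^d}(E+d)$ vanishing at $1,\ldots,p-2^d$. This contradicts the assumption on $p$.
\end{proof}

Put $\wp:=t^p-t$ and
\[
f_\bl(t):=\sum_{N=1}^{p-1}\frac{H_N(\bl)}{N-t}=\sum_{n\ge1}\zeta_p(n,\bl)\,t^{n-1}\in\F_p(t).
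\]
Since $\wp/(N-t)=1-(t-N)^{p-1}$, the function $F_\bl:=\wp f_\bl$ is a polynomial of degree less than $p$, and $F_\bl(N)=H_N(\bl)$ for $1\le N\le p-1$.

\begin{lem}\label{const}
Let $e\ge1$, $m:=2^{d+1}e$ and $p>2^{2^d}(2m+d)+2^d$. Then the $m$ polynomials
\begin{equation}\label{basis}
t^i\wp,\quad t^iF_\bl\qquad(0\le i<2e,\ \ 1\le\wt(\bl)\le d)
\end{equation}
are linearly independent over $\F_p(t^p)$.
\end{lem}

\begin{proof}
These polynomials have degree less than $2p$. Their coordinates in the basis $1,t,\ldots,t^{p-1}$ over $\F_p[t^p]$ therefore have degree at most $1$ in $t^p$. If they are dependent, Cramer's rule gives a non-trivial relation whose coefficients are polynomials of degree less than $m$ in $t^p$. Thus
\[
A(t,t^p)\,\wp+\sum_{\bl\ne\varnothing}A_\bl(t,t^p)F_\bl=0
\]
with two-variable polynomials $A,A_\bl$ that are not all zero and have total degree less than $m+2e\le2m$.

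Substitute $t^p=t+\wp$, which is an invertible linear change of the two variables. We obtain
\[
\sum_{i\ge0}\wp^i\Bigl(B_{\varnothing,i}(t)+\sum_{\bl\ne\varnothing}B_{\bl,i}(t)F_\bl(t)\Bigr)=0
\]
with polynomials $B_{\bl,i}$ of degree at most $2m$, not all zero. Take the least $i$ for which some $B_{\bl,i}$, possibly with $\bl=\varnothing$, is non-zero. Divide by $\wp^i$ and put $t=N$ for $1\le N\le p-1$. The resulting relation contradicts Lemma \ref{poly}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{indep}]
Put $J:=\lceil\sqrt p\,\rceil$, $e:=3(d+1)J$ and $m:=2^{d+1}e$. For large $p$, Lemma \ref{const} applies and $J<m\le K\le p-2$. Let $V$ be the $\F_p$-span of the polynomials \eqref{basis}.

Suppose that $\sum_{\bl,j}c_{\bl,j}\zeta_p(n+j,\bl)=0$ for $1\le n\le K$, where the $c_{\bl,j}$ are not all zero. We have
\begin{equation}\label{tail}
\sum_{n\ge1}\zeta_p(n+j,\bl)t^{n-1}=t^{-j}\Bigl(f_\bl(t)-\sum_{i=1}^j\zeta_p(i,\bl)t^{i-1}\Bigr).
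\end{equation}
Put $P_\bl:=\sum_jc_{\bl,j}t^{d-j}$. By \eqref{tail} there is a polynomial $P$ of degree at most $d$ such that
\[
g:=P+\sum_{\bl\ne\varnothing}P_\bl f_\bl
\]
vanishes to order at least $K$ at $t=0$.

Shifting $N$ by $1$ in the definition of $f_{(a,\bl)}$ and using \eqref{tail}, we find
\[
f_{(a,\bl)}(t+1)=f_{(a,\bl)}(t)+t^{-a}\Bigl(f_\bl(t)-\sum_{i=1}^a\zeta_p(i,\bl)t^{i-1}\Bigr)+\frac{\zeta_p(a,\bl)}{t+1}.
\]
Moreover $f_\varnothing=1/t+1/\wp=t^{p-2}/(t^{p-1}-1)$, so that
\begin{equation}\label{empty}
f_\varnothing(t+j)=f_\varnothing(t)+\frac1{t+j}-\frac1t.
\end{equation}
Thus $t\mapsto t+1$ acts on the system consisting of $1$, $f_\varnothing$ and the $f_\bl$ with $1\le\wt(\bl)\le d$ by a unitriangular matrix. After multiplication by $t^d(t+1)$, the entries of this matrix are polynomials of degree at most $d+1$. Hence, for $1\le j\le J$,
\[
G_j:=g(t+j)\prod_{i=0}^{j-1}(t+i)^d(t+i+1)=B+B_\varnothing f_\varnothing+\sum_{\bl\ne\varnothing}B_\bl f_\bl
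\]
with polynomials $B,B_\varnothing,B_\bl$ of degree at most $(d+1)j+d$. If $\bl$ has maximal depth among the indices with $P_\bl\ne0$, then $B_\bl\ne0$. By \eqref{empty},
\begin{align*}
g_j&:=t(t+j)\bigl(G_j-B_\varnothing f_\varnothing(t+j)\bigr)\\
&\phantom{:}=t(t+j)B+jB_\varnothing+\sum_{\bl\ne\varnothing}t(t+j)B_\bl f_\bl .
\end{align*}
The coefficients in the last line have degree less than $e$, and $g_j\ne0$ by Lemma \ref{const}. Both $G_j$ and $f_\varnothing(t+j)$ vanish to order at least $K$ at $t=-j$. Therefore the polynomials $t^i\wp g_j$ $(0\le i<e)$ are $e$ linearly independent elements of $V$, each divisible by $(t+j)^K$.

Let $W$ be the Wronskian of the polynomials \eqref{basis} with respect to $d/dt$. In a differential field of any characteristic, a Wronskian vanishes only if the functions are linearly dependent over the constants. The field of constants here is $\F_p(t^p)$, so $W\ne0$ by Lemma \ref{const}. Clearly $\deg W<2pm$.

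A change of basis of $V$ multiplies $W$ by a non-zero scalar. Using a basis that contains the $t^i\wp g_j$, we see that $(t+j)^{e(K-m)}$ divides $W$. This holds for $j=1,\ldots,J$, so $Je(K-m)<2pm$. Since $\sqrt p\le J\le2\sqrt p$, it follows that
\[
K<m+\frac{2^{d+2}p}{J}\le2^{d+2}(3d+4)\sqrt p,
\]
contrary to the definition of $K$.
\end{proof}

\subsection{Proof of the main theorem}

We begin with part (2), which is the simplest case of the reduction.

\begin{proof}[Proof of Theorem \ref{main} {\rm(2)}]
Put $d=\wt(\bk)$ and $r=\dep(\bk)$. We have
\[
\sum_{n\ge0}\zeta_p(O_{d+n}(\bk))u^n=\sum_{p>m_1>\cdots>m_r>0}\ \prod_{i=1}^r\frac1{m_i^{k_i-1}(m_i-u)}.
\]
The $m_i$ are distinct modulo $p$. By partial fractions in $u$, the right-hand side equals $\sum_{N=1}^{p-1}R_\bk(N)/(N-u)$, where
\begin{equation}\label{residue}
R_\bk(N):=\sum_{i=1}^rN^{1-k_i}\sum_{\substack{p>m_1>\cdots>m_r>0\\ m_i=N}}\ \prod_{j\ne i}\frac1{m_j^{k_j-1}(m_j-N)}.
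\end{equation}
Each inner sum is an upper sum times a lower sum, so $R_\bk\in\cH_{d-1,r-1}$ by Lemma \ref{LU}. Comparing coefficients gives
\begin{equation}\label{Omoment}
\zeta_p(O_w(\bk))=\langle R_\bk\rangle_{w-d+1}\qquad(w\ge d).
\end{equation}
Now apply \eqref{moment}. If $w\le p-2$, the terms with $\bl=\varnothing$ vanish by Proposition \ref{known} (1). This proves the assertion for $O(\bk)$, and Lemma \ref{fixedp} gives the same formula for $O^\vee(\bk)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} {\rm(1)}]
Let $\cR:=z\,\Z[z,(1-z)^{-1}]$. It is closed under multiplication, and it is spanned over $\Z$ by the elements $z^a$ and $(z/(1-z))^a$ with $a\ge1$. Let $\cE$ be the group of $\Z$-linear combinations, with coefficients independent of $p$, of the series
\[
E(f_1,\ldots,f_r):=\sum_{p>m_1>\cdots>m_r>0}f_1(u/m_1)\cdots f_r(u/m_r)\in\F_p[[u]]\qquad(f_i\in\cR).
\]
By the harmonic product, $\cE$ is closed under multiplication. It also contains the series $E^\star(f_1,\ldots,f_r)$ defined with weak inequalities between the $m_i$.

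By linearity we may assume that $\Omega$ is $O(\bk;P)$ or $O^\vee(\bk^\vee;P)$, where $\bk=(k_1,\ldots,k_r)$ and $P=e_1^{n_1}\cdots e_r^{n_r}$. We first show that $\sum_w\zeta_p(\Omega_w)u^w$ is congruent modulo $u^{p-1}$ to an element of $\cE$. Put
\[
f_i(z)=\sum_{a\ge1}\varphi_i(a)z^a:=\sum_{e\ge0}e^{n_i}z^{k_i+e}\in\cR .
\]
For $\Omega=O(\bk;P)$, the generating series is $E(f_1,\ldots,f_r)$. For $\Omega=O^\vee(\bk^\vee;P)$, it is
\[
\sum_{\ba\in(\Z_{\ge1})^r}\varphi_1(a_1)\cdots\varphi_r(a_r)\,\zeta_p(\ba^\vee)\,u^{\wt(\ba)},
\]
and we apply Lemma \ref{dual} modulo $u^{p-1}$. If $r=1$, we get $0$. If $r\ge2$, a decomposition in that lemma amounts to a subset $I\subset\{2,\ldots,r-1\}$ together with a splitting $a_i=a_i'+a_i''$ into positive integers for each $i\in I$. Writing $f_i(z)=zg_i(z)$, we have
\[
\sum_{a',a''\ge1}\varphi_i(a'+a'')z_1^{a'}z_2^{a''}=z_1z_2\,\frac{g_i(z_1)-g_i(z_2)}{z_1-z_2}.
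\]
Since $g_i$ is a Laurent polynomial in $1-z$ with integer coefficients, this is a finite sum of products $h_1(z_1)h_2(z_2)$ with $h_1,h_2\in\cR$. Hence each $I$ contributes, up to sign, a finite sum of products of series $E^\star$. This lies in $\cE$, as required.

It remains to treat the generators of $\cE$. They can be taken in the form
\[
u^\kappa\sum_{p>m_1>\cdots>m_r>0}\ \prod_{i=1}^r\frac1{m_i^{a_i}(m_i-u)^{b_i}},
\]
where $a_i,b_i\ge0$, $a_i+b_i\ge1$ and $\kappa=\sum_i(a_i+b_i)$. Choose $d$ larger than every $\kappa$ that occurs, and let $d\le w\le p-2$. If all $b_i$ are zero, the coefficient of $u^w$ vanishes. Otherwise we use the partial fraction expansion
\[
\prod_{i=1}^r\frac1{(m_i-u)^{b_i}}=\sum_{i=1}^r\sum_{\nu=1}^{b_i}\frac1{(m_i-u)^\nu}
\sum_{\substack{e_j\ge0\ (j\ne i)\\ \sum e_j=b_i-\nu}}\ \prod_{j\ne i}\binom{-b_j}{e_j}\frac1{(m_j-m_i)^{b_j+e_j}}.
\]
By Lemma \ref{LU}, the generator becomes
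\[
u^\kappa\sum_{\nu=1}^{\kappa}\sum_{N=1}^{p-1}\frac{R_\nu(N)}{(N-u)^\nu}\qquad\text{with }R_\nu\in\cH_{\kappa-\nu}.
\]
Put $n=w-\kappa$. By Lemma \ref{der}, the coefficient of $u^w$ is
\[
\sum_\nu\binom{n+\nu-1}{\nu-1}\langle R_\nu\rangle_{n+\nu}=\sum_\nu\frac1{(\nu-1)!}\bigl\langle D^{\nu-1}R_\nu\bigr\rangle_{n+1},
\]
and $D^{\nu-1}R_\nu\in\cH_{\kappa-1}$. By \eqref{moment} and Proposition \ref{known} (1), this has the form \eqref{nf}. Every step is a finite computation that does not depend on $w$ or $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} {\rm(3)}]
With $n=w-d+1$, formula \eqref{nf} reads
\[
\zeta_p(\Omega_w)=\sum_{i,\bl}\zeta_p(\xi_{i,\bl})\,\zeta_p(n+j,\bl),\qquad j=d-1-i-\wt(\bl).
\]
Thus (c) implies (a), and (a) implies (b) for large $p$. Assume (b). For large $p$, the right-hand side then vanishes for $1\le n\le K$, with $K$ as in Proposition \ref{indep}. Distinct pairs $(i,\bl)$ give distinct pairs $(j,\bl)$, so that proposition yields (c).
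\end{proof}

\begin{proof}[Proof of Corollary \ref{weighted}]
The harmonic product expands the right-hand side of \eqref{nf} into a fixed linear combination of values $\za(\ba,w-\wt(\ba)-\wt(\bb),\bb)$, where $\ba$ and $\bb$ do not depend on $w$. Put $\bk=(\ba,1,\bb)$. By inclusion and exclusion,
\[
[(\ba,\,w-\wt(\ba)-\wt(\bb),\,\bb)]=\sum_{\be}(-1)^{\wt(\be)}O_w(\bk+\be),
\]
where $\be$ runs over the vectors in $\{0,1\}^{\dep(\bk)}$ whose $(\dep(\ba)+1)$-th component is $0$. This gives the first equality. The second follows from Lemma \ref{fixedp}.
\end{proof}

\section{Sum formula}

The sum formula of Saito and Wakabayashi \cite{SW} concerns the indices of fixed weight and depth in which one specified component is at least $2$. Murahara and Saito \cite{MS} treated two specified components in odd weight. When these are the first and the last component, Theorem \ref{main} (2) takes the following form in every weight.

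\begin{cor}
For $r\ge2$ and $w\ge r+2$, we have
\begin{align*}
&\sum_{\substack{k_1+\cdots+k_r=w\\ k_j\ge1,\ k_1,k_r\ge2}}\za(k_1,\ldots,k_r)\\
&\qquad=-(r-2)\sum_{c=1}^{r-1}\za(w-c,c)-2\sum_{\substack{b,c\ge1\\ b+c\le r-1}}\za(w-b-c,b,c).
\end{align*}
\end{cor}

\begin{proof}
Write $\{1\}^j$ for $j$ copies of $1$. The left-hand side is $\za(O_w(\bk))$ with $\bk=(2,\{1\}^{r-2},2)$. We compute \eqref{residue} for $p\ge w+2$.

Put $\lambda=-\log(1-z)$. The coefficient of $z^N$ in $\lambda^{j+1}/(j+1)!$ is $H_N(\{1\}^j)/N$. Comparing this with the coefficient in $\lambda\cdot\lambda^j/j!$, we get, for $j\ge1$,
\[
\sum_{N>m_1>\cdots>m_j>0}\frac1{(m_1-N)\cdots(m_j-N)\,m_j}=(-1)^j\frac{j+1}{N}H_N(\{1\}^j).
\]
These are the lower sums in \eqref{residue}. By the substitution $m\mapsto p-m$, the upper sum of depth $j\ge1$ is $(j+1)H_{p-N}(\{1\}^j)/N$. When one of the two depths is $0$, the corresponding factor $1/N$ is supplied by $N^{1-k_i}$. Hence $N^2R_\bk(N)$ is the coefficient of $z^{r-1}$ in $(zG_1)'(zG_2)'$, where
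\[
G_1:=\prod_{0<m<N}\Bigl(1-\frac zm\Bigr),\qquad G_2:=\prod_{N<m<p}\Bigl(1-\frac zm\Bigr).
\]
Put $g:=(1-z/N)^{-1}$ and $S:=\sum_{c\ge1}H_N(c)z^c$. Modulo $z^{p-1}$ we have $G_1G_2=g$, $zG_1'/G_1=-S$ and $zG_2'/G_2=S+g-1$. Therefore
\[
(zG_1)'(zG_2)'\equiv g(1-S)(g+S)=g^2+(g-g^2)S-gS^2 .
\]
Taking the coefficient of $z^{r-1}$ gives
\[
N^{r+1}R_\bk(N)=r-\sum_{c=1}^{r-1}(r-1-c)N^cH_N(c)-\sum_{\substack{b,c\ge1\\ b+c\le r-1}}N^{b+c}H_N(b)H_N(c).
\]
Since $H_N(b)H_N(c)=H_N(b,c)+H_N(c,b)+H_N(b+c)$, this equals
\[
r-(r-2)\sum_{c=1}^{r-1}N^cH_N(c)-2\sum_{\substack{b,c\ge1\\ b+c\le r-1}}N^{b+c}H_N(b,c).
\]
Multiply by $N^{-w}$ and sum over $N$. The corollary follows from \eqref{Omoment} and $\zeta_p(w)=0$.
\end{proof}

By Proposition \ref{indep}, for $r\ge3$ the terms of depth three cannot be removed from any formula of the shape \eqref{nf} for this sum.

\begin{thebibliography}{99}
\bibitem{HB} D. R. Heath-Brown, An estimate for Heilbronn's exponential sum, in \textit{Analytic Number Theory, Vol. 2}, Progr. Math. \textbf{139}, Birkh\"auser, 1996, 451--463.
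\bibitem{HIMS} M. Hirose, K. Imatomi, H. Murahara and S. Saito, Ohno type relations for classical and finite multiple zeta-star values, arXiv:1806.09299.
\bibitem{HMSW} M. Hirose, T. Maesaka, S. Seki and T. Watanabe, The $\Z$-module of multiple zeta values is generated by ones for indices without ones, preprint (2025).
\bibitem{HMOS} M. Hirose, H. Murahara, T. Onozuka and N. Sato, Linear relations of Ohno sums of multiple zeta values, arXiv:1910.07740.
\bibitem{HMS1} M. Hirose, H. Murahara and S. Saito, Generating functions for Ohno type sums of finite and symmetric multiple zeta-star values, arXiv:1905.04875.
\bibitem{HMS2} M. Hirose, H. Murahara and S. Saito, Ohno relation for regularized refined symmetric multiple zeta values, arXiv:2411.15431.
\bibitem{Hoffman} M. E. Hoffman, Quasi-symmetric functions and mod $p$ multiple harmonic sums, Kyushu J. Math. \textbf{69} (2015), 345--366.
\bibitem{HMO} Y. Horikawa, H. Murahara and K. Oyama, A note on derivation relations for multiple zeta values and finite multiple zeta values, arXiv:1809.08389.
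\bibitem{IKZ} K. Ihara, M. Kaneko and D. Zagier, Derivation and double shuffle relations for multiple zeta values, Compositio Math. \textbf{142} (2006), 307--338.
\bibitem{KZ} M. Kaneko and D. Zagier, Finite multiple zeta values, to appear in the Proceedings of the 17th MSJ-SI Conference on Modular Forms and Multiple Zeta Values.
\bibitem{MSW} T. Maesaka, S. Seki and T. Watanabe, Deriving two dualities simultaneously from a family of identities for multiple harmonic sums, preprint (2024).
\bibitem{Matsusaka} T. Matsusaka, One of the numbers $Z_{\cA}(3)$ and $Z_{\cA}(5)$ is non-zero, arXiv:2611.36287.
\bibitem{MO} H. Murahara and T. Onozuka, Derivation relation for finite multiple zeta values in $\widehat{\cA}$, J. Aust. Math. Soc. \textbf{110} (2021).
\bibitem{MS} H. Murahara and S. Saito, Restricted sum formula for finite and symmetric multiple zeta values, arXiv:1801.02772.
\bibitem{Ohno} Y. Ohno, A generalization of the duality and sum formulas on the multiple zeta values, J. Number Theory \textbf{74} (1999), 39--43.
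\bibitem{OU} J. Okuda and K. Ueno, New approach to Ohno relation for multiple zeta values, arXiv:math/0106148.
\bibitem{Oyama} K. Oyama, Ohno-type relation for finite multiple zeta values, Kyushu J. Math. \textbf{72} (2018), 277--285.
\bibitem{SW} S. Saito and N. Wakabayashi, Sum formula for finite multiple zeta values, J. Math. Soc. Japan \textbf{67} (2015), 1069--1076.
\bibitem{SY} S. Seki and S. Yamamoto, Ohno-type identities for multiple harmonic sums, arXiv:1806.04785.
\bibitem{Steinmetz} N. Steinmetz, Eine Verallgemeinerung des zweiten Nevanlinnaschen Hauptsatzes, J. Reine Angew. Math. \textbf{368} (1986), 134--141.
\bibitem{Takeyama} Y. Takeyama, Derivations on the algebra of multiple harmonic $q$-series and their applications, arXiv:1806.04837.
\end{thebibliography}
\end{document}
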